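# Sharp exponents for the neighbourhood complexity of minor-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reidl, Sánchez Villaamil and Stavropoulos proved that, in a class of bounded expansion, the balls of radius $r$ have at most $f(r)|A|$ distinct intersections with any nonempty vertex set $A$. We determine the optimal exponent of $r$ in $f(r)$ for planar graphs, bounded genus, bounded treewidth and bounded simple treewidth. In particular, for planar graphs we improve $O(r^4)$ to the optimal $O(r^2)$. For $K_h$-minor-free graphs we reduce the exponent from $3h-3$ to $\min\{2h-2,\ h+20\}$, which is optimal up to an additive absolute constant.

## 1. Introduction

Throughout, $r\ge1$ is an integer. To *truncate* a number is to replace it by $\infty$ if it exceeds $r$. The *profile* of a vertex $v$ on a set $A$ is the vector of truncated distances $(d(v,a))_{a\in A}$.

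For a graph class, the *neighbourhood complexity* $\nu_r$ is the supremum of $|\{N^r[v]\cap A:v\in V(G)\}|/|A|$ over all $G$ in the class and all nonempty $A\subseteq V(G)$. The *profile complexity* $\pi_r\ge\nu_r$ is defined in the same way, counting profiles.

### Previous results

Reidl, Sánchez Villaamil and Stavropoulos [8] proved that a subgraph-closed class has bounded expansion if and only if $\nu_r$ is finite for every $r$. Their bound is exponential in a weak colouring number. Following Sokołowski [10], Joret and Rambaud [7] obtained polynomial bounds for proper minor-closed classes. They also showed that polynomial bounds fail already for 1-planar graphs.

Beaudou, Bok, Foucaud, Quiroz and Raymond [1] improved several exponents. They conjectured that $\pi_r\le t^{O(t)}r^t$ for simple treewidth $t$, and proved the outerplanar case $t=2$. The growth of $\nu_r$ for planar graphs and for bounded treewidth is listed as open in [2].

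| Class | Quantity | Previous upper bound | This paper | Lower bound |
|---|---|---|---|---|
| planar | $\nu_r$ | $r^4$ [7] | $r^2$ | $r^2$ |
| planar | $\pi_r$ | $r^4$ [7] | $r^3$ | $r^3$ |
| Euler genus $g$ | $\nu_r$ | $r^5$ [7] | $r^2$ | $r^2$ |
| Euler genus $g$ | $\pi_r$ | $r^5$ [7] | $r^3$ | $r^3$ |
| treewidth $t$ | $\nu_r$ | $r^{t+1}$ [1] | $r^t$ | $r^t$ |
| simple treewidth $t\ge3$ | $\nu_r$ | $r^{t+1}$ [1] | $r^{t-1}$ | $r^{t-1}$ |
| simple treewidth $t\ge3$ | $\pi_r$ | $r^{t+1}$ [1] | $r^t$ | $r^t$ |
| $K_h$-minor-free | $\pi_r$ | $r^{3h-3}$ [1] | $r^{\min\{2h-2,h+20\}}$ | $r^{h-1}$ |

Factors depending only on $g,t,h$ are omitted. All lower bounds come from [7, Theorem 36 and Corollary 37]: treewidth $t$ gives $\pi_r=\Omega_t(r^{t+1})$ and $\nu_r=\Omega_t(r^t)$ for arbitrarily large $r$. Indeed, graphs of treewidth 2 are planar, and graphs of treewidth $t$ are $K_{t+2}$-minor-free and have simple treewidth at most $t+1$.

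### New results

Given a list of balls, the *trace* of a vertex is the set of listed balls containing it.

**Theorem A.** Consider $n\ge1$ balls of integer radii at most $r$ in a graph $G$. The number of traces is at most

1. $O((g+1)r^2n)$, if $G$ has Euler genus at most $g$;
2. $(2t)^{O(t)}r^tn$, if $G$ has treewidth at most $t$, where $t\ge1$;
3. $t^{O(t)}r^{t-1}n$, if $G$ has simple treewidth at most $t$, where $t\ge2$.

Taking one ball per vertex of $A$ bounds $\nu_r$. Taking all $r+1$ radii bounds $\pi_r$. Thus all three exponents are optimal, and part 3 proves the conjecture of [1].

**Theorem B.** For $h\ge3$, the $K_h$-minor-free graphs satisfy
$$\nu_r\le\pi_r=O_h\big(r^{\min\{2h-2,\ h+20\}}\big).$$

Hence the optimal exponent is $h+O(1)$ for both quantities. We do not determine it exactly.

## 2. Preliminaries

We allow positive integer edge lengths. An edge of length $r+1$ is *heavy*. Adding or deleting heavy edges changes no truncated distance.

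We repeatedly use the following observation from [7, 8]. Suppose that $X$ meets a shortest $v$–$a$ path for every $a\in A$ with $d(v,a)\le r$. Then the profile of $v$ on $X$ determines its profile on $A$, by truncating $\min_{x\in X}(d(v,x)+d(x,a))$.

**Lemma 1** (see [7]). In a $K_h$-minor-free graph with $h\ge3$, any $n$ balls of radius at most $r$ have at most $(n+1)^{h-1}$ traces. Hence there are at most $((r+1)|X|+1)^{h-1}$ profiles on a set $X$.

*Proof.* Subdivide to obtain unit lengths. For each ball of radius $\rho$, attach to its centre a pendant path of length $r+1-\rho$. The trace of an original vertex $v$ is determined by which of the $n$ new ends lie in $N^{r+1}[v]$. Balls in $K_h$-minor-free graphs have VC-dimension at most $h-1$ [3], so the Sauer–Shelah lemma applies. ∎

The next lemma is standard. Its closure step was used in this context in [1].

**Lemma 2.** Let $T$ be a tree with nonnegative node weights of total $\omega$, and let $M_0$ be a nonempty set of nodes. There is $M\supseteq M_0$ with $|M|\le2(|M_0|+\omega)$ such that each component of $T-M$ has weight at most 1 and at most two neighbours in $M$.

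*Proof.* Root $T$. Repeatedly select a deepest node whose remaining subtree has weight greater than 1, and delete that subtree. At most $\omega$ nodes are selected. Add them to $M_0$ and close under least common ancestors. ∎

## 3. Interpolating distance functions

Let $\mathcal K$ be a finite connected simplicial complex of dimension $t$. Distances are measured in its 1-skeleton. A *site* $i$ consists of a vertex $a_i$, its *centre*, and an integer $\theta_i$. Choose distinct $\varepsilon_i\in[0,1)$ and put
$$f_i(v)=d(v,a_i)-\theta_i-\varepsilon_i .$$
For a set $J$ of sites and $i\in J$, let $V_i^J$ be the set of vertices at which $f_i$ is the smallest of the $f_j$ with $j\in J$. These Voronoi cells partition the vertices. If $v\in V_i^J$, the triangle inequality shows that every shortest $v$–$a_i$ path lies in $V_i^J$. So each nonempty cell is connected and contains its centre. A simplex is *$J$-rainbow* if it meets all $|J|$ cells.

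Choose positive numbers $y_i(v)$ such that
$$f_i(v)<f_j(v)\quad\Longrightarrow\quad y_i(v)>(t+1)\,y_j(v).$$
Specifically, take a small generic perturbation of $\Lambda^{-f_i(v)}$ for large $\Lambda$. Extend each $y_i$ linearly over the simplices. For nonempty $J$, let $E_J$ be the set of points where all $y_j$ with $j\in J$ are equal.

By genericity, for every simplex $\sigma$ the set $E_J\cap\sigma$ is empty or is a polytope of dimension $\dim\sigma-|J|+1$. Its facets are its nonempty intersections with the facets of $\sigma$.

**Lemma 3.**

(a) If $i\in J$ and $y_i(p)\ge y_j(p)$ for all $j\in J$, then every simplex containing $p$ has a vertex in $V_i^J$. In particular, $\{y_i>y_j\}$ is empty or connected.

(b) $E_J$ meets a simplex if and only if that simplex is $J$-rainbow.

*Proof.* (a) Write $p=\sum\lambda_vv$ and choose $v$ maximising $\lambda_vy_i(v)$. If $f_j(v)<f_i(v)$ for some $j\in J$, then $y_j(p)>(t+1)\lambda_vy_i(v)\ge y_i(p)$, a contradiction. For the last assertion, each point of $\{y_i>y_j\}$ is joined by a segment within that set to the connected cell $V_i^{\{i,j\}}$.

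(b) Necessity follows from (a). Conversely, choose vertices $v_j\in V_j^J$ of the simplex. Put $N_{ij}=y_i(v_j)/y_j(v_j)$ for $i\ne j$, and $N_{ii}=0$. The row sums of $N$ are less than 1. So $z\mapsto\mathbf 1-Nz$ is a contraction mapping $[0,1]^J$ into $(0,1]^J$. Let $z$ be its fixed point. The point with barycentric coordinates proportional to $z_j/y_j(v_j)$ lies in $E_J$. ∎

Regard a ball as a site, with $\theta_i$ its radius. It contains $v$ exactly when $f_i(v)\le0$.

**Lemma 4.** Consider $n\ge1$ balls. Let $\mathcal K'$ be an $s$-dimensional subcomplex containing all vertices. If every $E_J\cap\mathcal K'$ has at most $\kappa$ components, then there are at most $\kappa(2n)^{s+1}$ traces.

*Proof.* A nonempty trace $U$ of a vertex $v$ equals $\{j:y_j(v)\ge y_i(v)\}$ for some $i\in U$. Consider the points of $\mathcal K'$ satisfying $y_j\ge y_i$ for $j\in U$ and $y_j\le y_i$ for $j\notin U$. Among them choose $p$ with $J=\{j:y_j(p)=y_i(p)\}$ maximal. Then $1\le|J|\le s+1$.

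No function $y_j-y_i$ with $j\notin J$ vanishes on the component of $E_J\cap\mathcal K'$ containing $p$. Otherwise, the first such zero along a path from $p$ would contradict maximality. Thus $U$ is determined by $J$, this component, and the nonempty set $U\cap J$. This gives at most $n^{s+1}\kappa(2^{s+1}-1)$ nonempty traces. ∎

**Corollary 5.** In a simplicial triangulation of a closed surface of Euler genus $g$, any $n\ge1$ balls have at most $16(g+1)n^3$ traces.

*Proof.* We verify Lemma 4 with $\kappa=2g+2$. The case $|J|=1$ is clear.

If $|J|=2$, then $E_J$ consists of disjoint closed curves, and its complement has at most two components by Lemma 3(a). The relations among their mod 2 homology classes therefore form a space of dimension at most 1. So there are at most $g+1$ curves.

If $|J|=3$, then $E_J$ has one point in each of the, say, $N$ rainbow triangles. Add a vertex inside each such triangle, adjacent to its corners, and contract the three cells. This embeds $K_{3,N}$ in the surface, so $N\le2g+2$ by Euler's formula. ∎

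A *simple $t$-tree* is built from $K_{t+1}$ by repeatedly adding a vertex adjacent to a $t$-clique, with no $t$-clique used twice. Its subgraphs are the graphs of *simple treewidth* at most $t$.

**Corollary 6.** In a graph of simple treewidth at most $t$, where $t\ge2$, any $n\ge1$ balls of radius at most $r$ have at most $2(2n)^t$ traces.

*Proof.* Complete the graph to a simple $t$-tree with heavy edges. Its clique complex $\mathcal K$ consists of $t$-simplices glued along facets in the pattern of a tree $T$. Each facet lies in at most two of them. The boundary $\partial\mathcal K$ has dimension $t-1$, and contains all vertices because $t\ge2$.

Let $|J|\le t$. The $t$-simplices meeting a connected vertex set form a subtree of $T$, and the facet between two adjacent ones also meets that set. Hence the rainbow $t$-simplices form a subtree, and the facets between them are rainbow.

By Lemma 3(b), if $E_J$ is nonempty, it is built from polytopes of dimension $t+1-|J|\ge1$ by successively gluing a new polytope along one boundary facet. It is therefore a topological ball. Its boundary $E_J\cap\partial\mathcal K$ is a sphere, so it has at most two components. Apply Lemma 4 to $\partial\mathcal K$. ∎

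### Proof of Theorem A, parts 2 and 3

In both cases $G$ has treewidth at most $t$, and any $m\ge1$ balls have at most $2(2m)^e$ traces. Here $e=t+1$ in part 2, by Lemma 1, and $e=t$ in part 3, by Corollary 6. If $n\le r$, we are done.

Otherwise, take a tree-decomposition of width at most $t$ whose tree $T$ has maximum degree at most 3. Assign each ball, with weight $1/r$, to a node whose bag contains its centre. Lemma 2 gives a set $M$ of size $O(n/r)$, and $T-M$ has at most $3|M|$ components.

For a vertex in a bag of one component, its trace is determined by its membership in the following balls:

- the at most $r$ balls assigned to that component;
- the at most $2(t+1)(r+1)$ balls of radius at most $r$ centred in the neighbouring bags.

So each component contributes $(O(tr))^e$ traces. The bags of $M$ contain $O(tn/r)$ vertices. The total is $(2t)^{O(t)}r^{e-1}n$. ∎

## 4. Counting in a disc

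Let $D$ be a simplicial triangulation of a disc. Suppose that its boundary cycle $S=s_0s_1\dots s_{k-1}$ has total length $m$. Put $\delta_v(x)=d(v,x)-d(v,s_0)$. The *pattern* of $v$ is the restriction of $\delta_v$ to $S$.

Fredslund-Hansen, Mozes and Weimann [6] proved that there are $O(m^2)$ patterns, improving a cubic bound of Li and Parter. We need the bound to stay quadratic when tests centred anywhere in the disc are added.

**Proposition 7.** Let $c_1,\dots,c_n$ be vertices, let $\tau_1,\dots,\tau_n$ be integers, and put $W_i=\{v:\delta_v(c_i)\le\tau_i\}$. The number of distinct pairs
$$\big(\text{pattern of }v,\ \{i:v\in W_i\}\big)$$
is $O((m+n)^2)$.

*Proof.* Exchanging the tails of two intersecting shortest paths gives the following fact.

$(*)$ If $\gamma=\delta_u-\delta_v$ and $\gamma(x)<\gamma(y)$, then every shortest $u$–$x$ path is disjoint from every shortest $v$–$y$ path.

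**Step 1: there are $O(m^2)$ patterns.** This is the argument of [6], with edge lengths. Consider the restrictions of patterns to $s_0,\dots,s_{i-1}$. Such a restriction *branches at* an integer $\theta$ if it has one extension $P$ with $P(s_i)-P(s_{i-1})\le\theta$ and another with this difference greater than $\theta$. If the edge $s_{i-1}s_i$ has length $\ell_i$, at most $2\ell_i$ values of $\theta$ occur.

Suppose that distinct restrictions $p,p'$ branch at $\theta$ and agree at $s_{i-1}$. Say $p(s_j)<p'(s_j)$, where $0<j<i-1$. Let $u$ realise a low extension of $p$, and let $v$ realise a high extension of $p'$. Then $\gamma$ is negative at $s_j,s_i$ and zero at $s_0,s_{i-1}$. By $(*)$ there are disjoint $s_j$–$s_i$ and $s_0$–$s_{i-1}$ paths, which is impossible in a disc.

There are at most $2m+1$ values at $s_{i-1}$. So adding $s_i$ increases the number of restrictions by at most $2\ell_i(2m+1)$. Sum over $i$.

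**Step 2: each $W_i$ splits at most $3m$ patterns.** Here $W_i$ *splits* $P$ if there are vertices $u_P\in W_i$ and $v_P\notin W_i$ with pattern $P$.

We first find a boundary edge $ss'$, and shortest paths from $v_P$ to $s$ and $s'$, whose union $Y_P$ meets every path from $c_i$ to $S$. Take a tree formed by shortest paths from $v_P$ to all of $S$. If $c_i$ lies on the tree, the claim is immediate. Otherwise $c_i$ lies in an inner face of the union of the tree and the boundary cycle. This face is incident with a non-tree edge $ss'$, which is a boundary edge. The fundamental cycle of $ss'$ encloses $c_i$, which proves the claim.

Label $P$ by the edge $ss'$, with a fixed orientation, and the integer $P(s)-P(s')$. An edge of length $\ell$ has at most $2\ell+1$ labels, so there are at most $3m$ labels.

Suppose that $P\ne P'$ have the same label. Then $P-P'$ takes a common value $b$ at $s$ and $s'$. After possibly exchanging $P$ and $P'$, we have $b\ge0$ and $(P-P')(z)<b$ for some $z\in S$. Indeed, take $z=s_0$ if $b\ne0$, and use $P\ne P'$ if $b=0$.

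For $\gamma=\delta_{u_P}-\delta_{v_{P'}}$ we also have $\gamma(c_i)<0\le b$. By $(*)$, the shortest paths from $u_P$ to $c_i$ and to $z$ avoid $Y_{P'}$. Together they connect $c_i$ to $S$, a contradiction.

**Step 3: an arrangement of curves.** Apply Section 3 to these sites:

- the site $0=(s_0,0)$, with $\varepsilon_0=0$;
- the *boundary sites* $(s,\theta)$, for $s\in S$ and $|\theta|\le m$;
- the *test sites* $(c_i,\tau_i)$.

For a vertex $v$ and $j\ne0$, we have $y_j(v)>y_0(v)$ exactly when $\delta_v(a_j)\le\theta_j$. Let $C_j=E_{\{0,j\}}$. This is a properly embedded 1-manifold whose complement has at most two components. It is therefore empty, one arc, or one closed curve. For a boundary site it is not a closed curve, since each side contains its centre, which lies on $S$.

Two such curves meet at most twice, because three rainbow triangles would give a planar $K_{3,3}$ as in Corollary 5. Two boundary-site curves meet at most once, because we can also add a vertex outside the disc adjacent to the three centres.

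For a pattern $P$, let $R_P\subseteq D$ be the set of points at which the functions $y_j-y_0$, for all boundary sites $j$, have the strict signs prescribed by $P$. This set is connected. To see this, insert the boundary-site arcs one at a time. A new arc meets each side of an old arc in an interval, so it meets each old sign region in a connected set. It therefore cuts that region into at most two components, of opposite signs.

**Step 4: counting.** Walk once along the test curve $C_i$, cutting it at a point if it is closed. Record its visits to those regions $R_P$ for which $W_i$ splits $P$, merging consecutive repetitions.

Distinct regions lie on opposite sides of some boundary-site curve, which meets $C_i$ at most twice. So the recorded sequence has no subsequence $P,P',P,P'$. Such a sequence on $N\ge1$ symbols has length at most $2N-1$, by the Davenport–Schinzel bound of order 2.

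By Step 2, we can thus cut $C_i$ into at most $6m$ arcs and assign them to patterns so that, whenever $W_i$ splits $P$, the arcs assigned to $P$ cover $C_i\cap R_P$. Cut these arcs also at all crossings with other test curves. Over all $i$, this gives at most $n(6m+2n)$ *pieces*. Let $e_P$ be the number assigned to $P$.

Fix $P$. Only tests that split $P$ vary among its vertices. If there is such a test, then from any vertex $v$ of pattern $P$ we can walk inside $R_P$, avoiding the ends of pieces, until we first meet the curve of a test that splits $P$. We meet it in a piece assigned to $P$. The signs of all other test sites are constant along that piece. So the piece and one bit determine $\{i:v\in W_i\}$.

Thus $P$ contributes at most $1+2e_P$ pairs. The total is $O(m^2)+2n(6m+2n)$. ∎

## 5. Surfaces

We use a form of the tree–cotree decomposition [5]. Let $H$ be a loopless triangulation of a closed surface of Euler genus $g$, with parallel edges allowed. Let $F$ be a spanning forest with $p$ rooted components.

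For a set $E$ of non-forest edges, let $Z(E)$ be the union of $E$ and the forest paths from their ends to the roots. If $E$ contains the non-forest edges of a triangle, then $Z(E)$ contains all three of its vertices. So any prescribed vertex can be put into $Z(E)$ at the cost of three edges.

A *strip* is a face of $Z(E)$ with a vertex of $H$ inside it.

**Lemma 8.** Let $E_0$ be a nonempty set of non-forest edges, and give the vertices nonnegative weights of total $\omega$. There is $E\supseteq E_0$ of size $O(|E_0|+\omega+g+p)$ such that:

1. $Z(E)$ contains all roots and has at most $2|E|$ faces, all open discs.
2. The vertices inside each strip have total weight at most 1.
3. The boundary walk of each strip traverses edges of $E$ once or twice in total. Between consecutive traversals, it first moves towards a root and then away from it.

*Proof.* The dual edges of the non-forest edges form a connected graph $\Delta$ of maximum degree at most 3. By Euler's formula, $\Delta$ has $g+p-1$ edges outside a spanning tree $T$. Move each vertex weight to an incident triangle. Apply Lemma 2 to $T$, with $M_0$ consisting of the ends of these extra edges and of the edges dual to $E_0$. Let $E$ consist of the non-forest edges of the triangles in $M$.

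Each face of $F\cup E$ is either a triangle of $M$ or is obtained by gluing the triangles of a component of $T-M$ in a tree pattern. All faces are therefore discs, and those of the second kind have one or two edge-sides in $E$. In particular $F\cup E$ is connected, so every tree of $F$ contains an end of an edge of $E$.

Repeatedly deleting non-root leaves turns $F\cup E$ into $Z(E)$ and preserves these properties. The triangles of $M$ remain faces and are not strips. A vertex inside a strip has all its incident triangles in that strip, which gives the weight bound. Finally, a boundary walk that moved away from a root and then immediately towards it would turn at a non-root leaf, and none remains. ∎

Cutting along the boundary of a strip $R$ gives a triangulated closed disc $D_R$. Its boundary has one copy of a vertex for each occurrence of that vertex on the boundary walk.

### Proof of Theorem A, part 1

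Subdivide to obtain unit lengths. It suffices to count nonempty traces in each component, so assume that $G$ is connected. We use the usual breadth-first layering.

For $j\ge0$, let $U_j$ consist of the vertices with level in $[jr,(j+1)r)$, and let $L_j$ consist of those with level in $[(j-1)r,(j+2)r)$. Paths of length at most $r$ from $U_j$ stay in $L_j$. If $n_j$ balls are centred in $L_j$, then $\sum n_j\le3n$. So it suffices to show that $U_j$ has $O((g+1)r^2n_j)$ traces whenever $n_j\ge1$.

Delete the levels after $L_j$. Contract the levels before $L_j$, if any, to one root, make its incident edges heavy, and simplify. This preserves the traces of $U_j$. The case of at most two vertices is trivial.

Otherwise, embed the resulting graph cellularly in a surface of Euler genus at most $g$. Extend it to a simplicial triangulation by putting a ring of new vertices and a new central vertex in each face, using heavy edges. Every new vertex is within two edges of an old one. So there is a rooted spanning tree $F$ in which every root path has length $O(r)$.

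If $n_j\le r$, apply Corollary 5.

If $n_j>r$, give each ball weight $1/r$ at its centre. Lemma 8 gives $E$ of size $O(g+n_j/r)$. The graph $Z(E)$ has $O(r|E|)$ vertices. It remains to show that the vertices inside one strip $R$ have $O(r^3)$ traces.

The disc $D_R$ has boundary length $O(r)$, and at most $r$ of the balls are centred inside it. Write $d_R$ for distance in $D_R$. A path from an interior vertex $v$ either stays inside or reaches the boundary. Hence the trace of $v$ is determined by:

- its $d_R$-distances to the boundary;
- the tests $d_R(v,c_i)\le\rho_i$, for the balls with interior centre $c_i$ and radius $\rho_i$.

Fix a boundary vertex $s_0$. The root path of $v$ reaches the boundary, so $d_R(v,s_0)$ takes $O(r)$ values. For each value $b$, Proposition 7 with $\tau_i=\rho_i-b$ leaves $O(r^2)$ possibilities. This gives $O(r^3)$ traces per strip. ∎

## 6. Excluded minors: proof of Theorem B

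In this section, implicit constants depend only on $h$. The plan is to divide the vertices into $O(r^{21}|A|)$ classes. Within each class, the profile on $A$ will be determined by the profile on $O(1)$ vertices, and Lemma 1 then applies.

We use the Robertson–Seymour structure theorem [9]; see [4, Chapter 12]. Recall that the *torso* of a bag is obtained by making each of its adhesion sets a clique.

**Structure theorem.** Every $K_h$-minor-free graph has a tree-decomposition in which each torso $H$ has a vertex set $Y$ of size $O(1)$ such that $H-Y=H_0\cup H_1\cup\dots\cup H_p$, where $p=O(1)$ and:

- $H_0$ is embedded in a closed surface of Euler genus $O(1)$.
- The *vortices* $H_1,\dots,H_p$ are pairwise disjoint.
- There are $p$ disjoint closed discs, the $i$th of which meets $H_0$ exactly in $\Omega_i=V(H_0)\cap V(H_i)$, and $\Omega_i$ lies on its boundary.
- Each $H_i$ with $i\ge1$ has a path-decomposition $(B_w)_{w\in\Omega_i}$, ordered along that boundary, with $w\in B_w$ and $|B_w|=O(1)$.

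Such a torso has bounded degeneracy. Its cliques therefore have bounded size, and any $N\ge1$ of its vertices contain $O(N)$ cliques.

### 6.1 Reduction to one torso

Let $T$ be the decomposition tree. Assign each $a\in A$ to a node whose bag contains it. Apply Lemma 2 to these nodes, with zero weights, to obtain $M$ with $|M|\le2|A|$.

Fewer than $|M|$ components of $T-M$ have two neighbours. The vertices in the bags of such a component are separated from $A$ by two adhesion sets. So each such component contributes $O(r^{h-1})$ profiles.

Every other vertex $v$ lies in the bag of some $t\in M$, or in a bag of a component whose only neighbour is $t$. Let $A_t$ consist of the members of $A$ assigned to $t$, together with the adhesion sets of the edges leading from $t$ towards other nodes of $M$. Then $A_t$ meets all $v$–$A$ paths. Also $\sum_t|A_t|=O(|A|)$, since all leaves and branch nodes of the subtree spanned by $M$ lie in $M$.

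Fix $t$, with torso $H$. It suffices to count the profiles of these vertices $v$ on $A_t$.

Give each edge $xy$ of $H$ the length $\min\{d_G(x,y),r+1\}$. Truncated distances in $H$ and $G$ then agree. Let $K_v=\{v\}$ if $v\in V(H)$, and otherwise let $K_v$ be the adhesion set separating $v$ from $H$. In both cases $K_v$ is a clique of $H$.

For $x\in V(H)$ with $d_G(v,x)\le r$, the *route* from $v$ to $x$ is the path in $H$ from some $z\in K_v$ to $x$ that minimises $d_G(v,z)$ plus its length. This minimum is $d_G(v,x)$. Break ties by one fixed generic infinitesimal perturbation of the edge lengths of $H$. Then initial segments of routes are routes, and subpaths of routes are the unique shortest paths between their ends.

### 6.2 Strips and the exponent $2h-2$

By adding isolated vertices, assume that $p\ge1$ and $|\Omega_i|\ge3$. In the $i$th disc draw a wheel with rim $\Omega_i$ and a new centre $o_i$. Extend $H_0$ to a loopless triangulation, adding vertices if necessary. All new edges are heavy, so no route uses them. New vertices have entry $\infty$ in all profiles under consideration.

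Let $F$ be a breadth-first forest of this triangulation, ignoring lengths, rooted at $o_1,\dots,o_p$. All spokes belong to $F$. Give every vortex vertex level 1. Adjacent vertices of $H-Y$ then have levels differing by at most 1.

If $K_v\not\subseteq Y$, assign $v$ to the index $j$ for which the least level in $K_v\setminus Y$ lies in $[jr,(j+1)r)$. Let $L_j$ consist of the vertices with level in $[(j-1)r,(j+2)r]$. A route from $v$ stays in $L_j$ until it meets $Y$. So the profile on $Y\cup(A_t\cap L_j)$ determines the profile on $A_t$.

For the vertices $v$ with $K_v\subseteq Y$ or $A_t\cap L_j=\varnothing$, all routes to $A_t$ meet $Y$. Together they contribute $O(r^{h-1})$ profiles. Moreover, each vertex belongs to at most four sets $L_j$. We may therefore fix $L=L_j$ with $A'=A_t\cap L\ne\varnothing$, and count the profiles on $A'\cup Y$ of the vertices assigned to $j$.

For $Z=Z(E)$, call the vertices of $Z$ in $\bigcup\Omega_i$ its *feet*. Put
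$$Z^+=Y\cup V(Z)\cup\bigcup_{w\text{ a foot}}B_w .$$
By Lemma 8, choose $E$ of size $O(|A'|)$ with $A'\subseteq Z^+$. Then $|Z^+\cap(L\cup Y)|=O(r|A'|)$.

The boundary walk of a strip $R$ visits roots at most twice. Each visit $w,o_i,w'$ bounds a corner containing the spokes to the open cyclic interval $I\subseteq\Omega_i$ between the consecutive feet $w,w'$, which may coincide. Call these $I$ the *intervals of $R$*. Define:

- $X_R$ to be the union of $Y$ and the at most four bags $B_w,B_{w'}$ at these corners;
- $N_R$ to be $X_R$ together with the vertices on the boundary of $R$;
- $V_R$ to be the set of vertices outside $X_R$ that lie inside $R$ or in a bag indexed by a member of an interval of $R$.

Thus $|X_R|=O(1)$ and $|N_R\cap(L\cup Y)|=O(r)$. We have three properties.

**(P1)** The indices of the bags containing a vortex vertex of $V_R$ form a subinterval of one interval of $R$. Indeed, they form an interval that meets an interval of $R$ and avoids its two feet. In particular, $V_R\cap Z^+=\varnothing$, and every surface vertex of $V_R$ lies inside $R$.

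**(P2)** Every edge from $V_R$ to a vertex outside $V_R\cup X_R$ is a surface edge ending on the boundary of $R$. This follows from (P1).

**(P3)** Every vertex outside $Z^+$ belongs to some $V_R$. Indeed, it either lies inside a strip or lies in a bag whose index does.

The vertices $v$ with $K_v\subseteq Z^+$ have $O(r|A'|)$ possible cliques $K_v$. By Lemma 1 they contribute $O(r^h|A'|)$ profiles.

For every other $v$, the clique $K_v$ meets some $V_R$, and hence lies in $V_R\cup N_R$. Every route to $A'\cup Y$ then meets $N_R$, and first does so in $L\cup Y$. Lemma 1, applied to the $O(r)$ vertices of $N_R\cap(L\cup Y)$, gives $O(r^{2h-2})$ profiles per strip. This proves the first bound of Theorem B.

### 6.3 Refining the strips

For a strip $R$, let $Q$ be the set of non-root boundary vertices of $D_R$ that are copies of vertices in $L$. Then $|Q|=O(r)$. As before, $d_R$ denotes distance in $D_R$.

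**Claim 1.** Each interval $I$ of $R$ can be divided into $O(r^2)$ consecutive *blocks* with the following property. For each block there are nonnegative integer functions $\alpha,\beta$ such that $d_R(w,q)$ and $\alpha(w)+\beta(q)$ have the same truncation, for all $w$ in the block and all $q\in Q$.

*Proof.* We may assume that $Q\ne\varnothing$. Delete from $D_R$ the root copy at the corner of $I$. Join consecutive members of $Q$ along the remaining boundary path by heavy edges drawn outside the disc. The resulting plane graph is connected, and its distance $d'$ agrees with $d_R$ after truncation.

The sets $I$ and $Q$ lie in order on disjoint arcs of its outer face. For consecutive $q,q'\in Q$, exchanging tails of crossing shortest paths shows that $d'(w,q)-d'(w,q')$ is monotone along $I$; this is the standard Monge property. The difference is an integer of absolute value at most $r+1$, so it changes $O(r)$ times.

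Cut $I$ at all changes, for all consecutive pairs. This gives $O(r^2)$ blocks. On each block, put $\alpha(w)=\min_qd'(w,q)$. Then $\beta(q)=d'(w,q)-\alpha(w)$ does not depend on $w$. ∎

Apply Lemma 8 again to obtain $E'\supseteq E$, of size $O(r^2|A'|)$, such that the first vertex of every block is a foot of $Z'=Z(E')$. Use the same notation for the strips of $Z'$. Each such strip $R'$ lies in a strip $R$ of $Z$, and $V_{R'}\subseteq V_R$ by (P1). Each interval of $R'$ lies within one block.

The vertices $v$ with $K_v\subseteq(Z')^+$ have $O(r^3|A'|)$ possible cliques, and so contribute $O(r^{h+2}|A'|)$ profiles. There are $O(r^2|A'|)$ strips $R'$. It remains to prove the following.

**Claim 2.** For fixed $R'\subseteq R$, the vertices $v$ with $K_v\cap V_{R'}\ne\varnothing$ have $O(r^{h+18})$ profiles on $A'\cup Y$.

### 6.4 Proof of Claim 2

Follow a route from $v$ to $A'\cup Y$ up to its first vertex $q\in N_R$. We distinguish four cases. For each case, we record information about $v$ that accounts for all routes of that kind.

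**Case 1: $q\in X_R\cup K_v$.** Record the clique $K_v\cap N_R$. It lies in $N_R\cap(L\cup Y)$, so there are $O(r)$ possibilities.

In the remaining cases, the route lies in $V_R$ before $q$. By (P2) it enters $q$ along a surface edge. This specifies a copy of $q$ in $Q$, which we also call $q$.

**Case 2: there is no vortex vertex before $q$.** Let $K^0$ be the set of non-vortex vertices of $K_v\cap V_R$. Record the truncation of
$$\varphi(q)=\min_{x\in K^0}\big(d_G(v,x)+d_R(x,q)\big),\qquad q\in Q.$$

There are $O(r^8)$ possibilities. Indeed, $K^0$ is a clique in the planar graph $D_R$, so it is the union of two cliques of size at most 2. The minimum over one of these is the profile on $Q$ of a new vertex, joined to each of its members $x$ by an edge of length $\min\{d_G(v,x),r+1\}$. If $K_v=\{v\}$, no new vertex is needed.

All these new vertices, for all $v$, can be added simultaneously while preserving planarity. By the triangle inequality they shorten no distance in $D_R$. Theorem A(1) bounds the number of their profiles by $O(r^3(|Q|+1))=O(r^4)$. The function $\varphi$ is the minimum of at most two of them.

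In the last two cases, let $w$ be the last vortex vertex before $q$. Call the part of the route from $w$ to $q$ its *leg*, and call $w$ the *origin* of the leg. The leg is a path in $D_R$, and $w$ belongs to an interval of $R$.

**Case 3: $w\in V_{R'}$.** Then $w$ lies in one of the at most two intervals $J$ of $R'$. Let $\alpha_J,\beta_J$ be the functions of the block containing $J$. For each $J$, record the truncation of
$$b_J=\min_{u\in J}\big(d_G(v,u)+\alpha_J(u)\big).$$
There are $O(r^2)$ possibilities in total.

**Case 4: $w\notin V_{R'}$.** The route meets a vertex $x\in N_{R'}\cap L$ at or before $w$. Since shortest paths are unique, the pair $(x,q)$ determines $w$. So all origins in this case belong to a set of size $O(r^2)$ that does not depend on $v$.

We show that, for each interval $I$ of $R$, the bags of at most two such origins meet all Case 4 routes from $v$ with origin in $I$. Let $w_1,\dots,w_k$ be the origins of these routes, in order along $I$. Choose a leg $P_i$ with origin $w_i$ for each $i$.

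The leg $P_i$, extended by the spoke at $w_i$, cuts $D_R$ into a left side and a right side. It has no internal vortex vertex. Hence the vertices of $I$ before $w_i$ are on the left and those after $w_i$ are on the right. The other interval of $R$, if present, lies entirely on one side, because its spokes meet at the other corner.

Assign a side to each vertex of $V_R\setminus(V(P_i)\cup B_{w_i})$. For a surface vertex, use its position. For a vortex vertex, use the position of the indices of its bags, which lie on one side by (P1). The two rules agree where both apply, and no edge joins the two sides. Since $K_v$ is a clique, it misses at least one side.

Suppose that $K_v$ misses the left side of $P_i$, and let $l<i$. The route to $w_l$ lies in $V_R$, and ends on the left side or in $B_{w_i}$. It must therefore meet $V(P_i)\cup B_{w_i}$. If it meets $P_i$, then it contains $w_i$, by uniqueness of routes. In either event it meets $B_{w_i}$. Symmetrically, if $K_v$ misses the right side of $P_i$, then the routes to all $w_l$ with $l>i$ meet $B_{w_i}$.

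Let $i$ be the largest index for which $K_v$ misses the left side, or 0 if there is none. If $i<k$, then $K_v$ misses the right side of $P_{i+1}$. So those of $B_{w_i},B_{w_{i+1}}$ that are defined meet all the routes in question.

Record the at most four origins so chosen for the two intervals. There are $O(r^8)$ possibilities.

**Reconstruction.** The four records together have $O(r\cdot r^8\cdot r^2\cdot r^8)=O(r^{19})$ possible values. Fix one value. Let $X$ be the union of $X_R$, the recorded clique, and the bags of the recorded origins. Then $|X|=O(1)$.

For $a\in A'\cup Y$, consider the quantities
$$d_G(v,x)+d_G(x,a),\qquad \varphi(q)+d_G(q,a),\qquad b_J+\beta_J(q)+d_G(q,a),$$
where $x\in X$, $q\in Q$, and $J$ is an interval of $R'$. Any of them that is at most $r$ is the length of a $v$–$a$ walk in $G$. Conversely, if $d_G(v,a)\le r$, the four cases show that one of them equals $d_G(v,a)$.

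Thus the records and the profile on $X$ determine the profile on $A'\cup Y$. By Lemma 1, applied in $G$, there are $O(r^{h-1})$ profiles on $X$. This gives $O(r^{h+18})$ profiles and proves Claim 2.

Summing over the strips $R'$, the indices $j$ and the nodes $t\in M$ gives $O(r^{h+20}|A|)$ profiles on $A$. This completes the proof of Theorem B. ∎
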